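\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}

\title{The automorphisms of the substructure ordering\\ of finite directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textit{substructure ordering}~$\D$ is the set of isomorphism classes of finite directed graphs, with loops allowed, ordered by the induced subgraph relation. Kunos found $768$ automorphisms of~$\D$ and conjectured that there are no others.

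We prove this conjecture. More generally, for finite relational signatures containing a symbol of arity at least~$2$, we show that every isomorphism between substructure orderings comes from a quantifier-free translation. We also show that an isomorphism between the first~$N$ levels of two such orderings has this form on all but the top $O(\log N)$ levels, and, for large~$N$, on all but the top five levels if some symbol has arity at least~$3$. Our results apply equally to tournaments and uniform hypergraphs.
\end{abstract}

\section{Introduction and main results}

A \emph{digraph} is a non-empty finite set with a binary relation. The \emph{substructure ordering}~$\D$ is the poset of isomorphism classes of digraphs in which $A\le B$ if $A$ is isomorphic to an induced subdigraph of~$B$. We write~$\D_N$ for the subposet of digraphs with at most~$N$ vertices.

Je\v{z}ek and McKenzie~\cite{JM} determined the automorphisms of the corresponding orderings of finite semilattices, posets, distributive lattices and lattices, and Wires~\cite{Wires} did so for simple graphs. In each case there are at most two automorphisms. Kunos~\cite{Kunos} discovered that digraphs behave differently. One may exchange loops with non-loops, and one may permute the edge patterns on a pair of vertices according to which of the two vertices have loops. These operations generate a group of order~$768$, which Kunos conjectured to be all of $\Aut(\D)$. His work shows that an automorphism of~$\D$ is determined by its restriction to~$\D_{12}$. Ned\'enyi and Kunos~\cite{NK} later verified, with a computer, that every automorphism of~$\D_4$ agrees on~$\D_3$ with one of the $768$ known ones. We prove the conjecture.

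\begin{theorem}\label{thm:digraphs}
The group $\Aut(\D)$ is the group $(\Z_2^4\times S_4)\rtimes\Z_2$ of order~$768$ found by Kunos.
\end{theorem}

We work in the following more general setting. A \emph{format} is a sequence $T=(T_1,T_2,\ldots)$, where $T_j$ is a non-empty finite set with an action of the symmetric group~$S_j$, and $|T_j|=1$ for all large~$j$. Its \emph{arity} is the largest~$j$ with $|T_j|\ge2$ (or~$0$ if there is none). A \emph{$T$-structure}~$A$ on a non-empty finite set $V(A)$ assigns a value $A(x)\in T_j$ to each $j$-tuple~$x$ of distinct vertices, for every~$j$, so that $A(\pi x)=\pi A(x)$ for all $\pi\in S_j$. Here $S_j$ acts on tuples by permuting their entries. An \emph{embedding} is an injection which preserves all values. Let $\PP(T)$ be the set of isomorphism classes of $T$-structures ordered by embeddability, and let $\PP_N(T)$ consist of the classes with at most~$N$ vertices.

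Digraphs are obtained by taking $T_1=\{0,1\}$ and $T_2=\{0,1\}^2$, with $S_2$ exchanging the coordinates. Graphs and tournaments correspond to the two actions of~$S_2$ on a set of size~$2$, and $k$-uniform hypergraphs to the trivial action of~$S_k$ on such a set. For a finite relational signature, take $T_j$ to be the set of truth assignments to those atomic formulas $R(y_1,\ldots,y_r)$ whose set of variables is exactly $\{x_1,\ldots,x_j\}$.

A \emph{local map} $\Phi\colon T\to T'$ assigns to each $T$-structure~$A$ a $T'$-structure $\Phi(A)$ on the same vertex set, so that every embedding $A\to B$ is also an embedding $\Phi(A)\to\Phi(B)$. Thus $\Phi(A)(x)$ depends only on the structure which $A$ induces on the entries of~$x$. In the language of logic, $\Phi$ is a quantifier-free translation. There are only finitely many local maps $T\to T'$. A local map with a local inverse is a \emph{local isomorphism}, and it clearly induces a poset isomorphism $\PP(T)\to\PP(T')$. Our main results give the converse, first for the whole poset and then for its finite truncations.

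\begin{theorem}\label{thm:general}
Let $T$ and $T'$ be formats of arity at least~$2$. Then every isomorphism $\PP(T)\to\PP(T')$ is induced by a unique local isomorphism.
\end{theorem}

\begin{theorem}\label{thm:finite}
Let $T$ and $T'$ be formats of arity at least~$2$. There is a constant~$C$ such that the following holds for all sufficiently large~$N$. Every isomorphism $\PP_N(T)\to\PP_N(T')$ agrees with some local isomorphism on all structures with at most $N-C\log_2N$ vertices. If $T$ has arity at least~$3$, then they agree on all structures with at most $N-5$ vertices.
\end{theorem}

Theorem~\ref{thm:general} makes the automorphism group easy to compute. Let $T^{\le j}$ be the format obtained from~$T$ by replacing each $T_i$ with $i>j$ by a single point. For a $T^{\le j-1}$-structure~$D$ on $\{1,\ldots,j\}$, let $Z(D)$ be the group of permutations of~$T_j$ which commute with the action of $\Aut(D)\le S_j$.

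\begin{theorem}\label{thm:group}
Let $T$ be a format of arity $k\ge2$. Then $\Aut(\PP(T))\cong G_k$, where $G_j$ is the group of local automorphisms of $T^{\le j}$. The group $G_0$ is trivial, and
\[
G_j\cong\Bigl(\prod_D Z(D)\Bigr)\rtimes G_{j-1}\qquad(j\ge1),
\]
where $D$ runs over representatives of the isomorphism classes of $T^{\le j-1}$-structures on $\{1,\ldots,j\}$.
\end{theorem}

For example, reversal is the only non-trivial automorphism for tournaments, and complementation is the only one for $k$-uniform hypergraphs with $k\ge2$. The case $k=2$ is the theorem of Wires.

These questions are closely related to reconstruction. If two non-isomorphic $N$-vertex structures have the same vertex-deleted substructures, then exchanging them and fixing everything else is an automorphism of $\PP_N(T)$. Such pairs exist for infinitely many~$N$ among tournaments, by Stockmeyer~\cite{Stockmeyer}, and among $3$-uniform hypergraphs, by Kocay~\cite{Kocay}. Hence the top level must be excluded in Theorem~\ref{thm:finite}. For the same reason, one cannot prove Theorem~\ref{thm:digraphs} by identifying each digraph from the level below it.

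For simple graphs, Theorem~\ref{thm:finite} holds with no excluded levels if and only if Harary's set reconstruction conjecture~\cite{Harary} holds for all sufficiently large graphs. We expect that a bounded number of levels is always enough.

\begin{conjecture}
In Theorem~\ref{thm:finite}, the term $C\log_2N$ can be replaced by a constant also when $T$ has arity~$2$.
\end{conjecture}

The earlier results in~\cite{JM,Kunos,Wires} rest on explicit first-order definitions inside the poset. Our proof is probabilistic and uses none of those results. It builds on the fact that the large induced subgraphs of a random graph are pairwise non-isomorphic, which M\"uller~\cite{Muller} and Bollob\'as~\cite{Bollobas} used to reconstruct almost all graphs.

\section{Proof of Theorems~\ref{thm:general} and~\ref{thm:finite}}

We write $A|_X$ for the structure which $A$ induces on~$X$, and $A-S$ for $A|_{V(A)\setminus S}$. The structures $A-a$ with $a\in V(A)$ are the \emph{cards} of~$A$. We put $|A|=|V(A)|$, and write $A\le B$ if $A$ embeds in~$B$.

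Fix formats $T$ and~$T'$ of arities $k,k'\ge2$, an integer~$N$ which is sufficiently large in terms of $T$ and~$T'$, and an isomorphism $\varphi\colon\PP_N(T)\to\PP_N(T')$. We write $\varphi(A)$ for any structure in the image of the class of~$A$. A longest chain with top element~$A$ has $|A|$ members, so $|\varphi(A)|=|A|$. Set
\[
K=\max\{k,k'\},\qquad c=3K(K+8),\qquad m=c\lceil\log_2N\rceil,\qquad \eta=N^{-K-2}.
\]

\subsection{Proof overview}

The map~$\varphi$ acts on isomorphism classes, so it does not come with a correspondence between the vertices of~$A$ and those of $\varphi(A)$. In Subsection~\ref{sub:clean} we find a family of \emph{clean} structures for which there is a canonical correspondence, and we show that it is compatible with deleting a vertex. Any structure is very likely to become clean after $m$ random vertices are added to it.

In Subsection~\ref{sub:local} we add random vertices to a small structure~$A$, apply~$\varphi$, and delete the added vertices again. The outcome is almost always the same, and we call it $\Phi(A)$. This defines a local map, which agrees with~$\varphi$ on almost all $m$-vertex extensions of any given structure.

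In Subsection~\ref{sub:all} we show that a disagreement between $\varphi$ and~$\Phi$ on a large structure is likely to survive the addition of one random vertex. It would therefore survive $m$ additions too often. Small structures are handled separately in Subsection~\ref{sub:end}.

\subsection{Clean structures}\label{sub:clean}

\begin{definition}
A structure~$H$ with $|H|\ge2$ is \emph{self-labelling} if its $|H|$ cards are pairwise non-isomorphic. A structure~$H$ with $|H|\ge3$ is \emph{clean} if the structures $H-S$, where $S$ runs over all pairs of vertices, are pairwise non-isomorphic.
\end{definition}

The cards of a clean structure~$H$ are clearly self-labelling, and so is~$H$ itself. Indeed, suppose $f\colon H-a\to H-b$ is an isomorphism with $a\ne b$, and take $x\notin\{a,b\}$. Then $H-\{a,x\}\cong H-\{b,f(x)\}$, although only the second deleted pair contains~$b$.

\begin{observation}\label{obs:unique}
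Let $H$ and $H'$ be isomorphic structures on the same vertex set. If $H$ is self-labelling and $H-a\cong H'-a$ for every vertex~$a$, then $H=H'$.
\end{observation}

\begin{proof}
An isomorphism $f\colon H'\to H$ gives $H-f(a)\cong H'-a\cong H-a$, so $f(a)=a$ for all~$a$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $H$ be a self-labelling $T$-structure with $|H|\le N$.
\begin{enumerate}
\item There is a unique $T'$-structure $H^\varphi$ on $V(H)$ such that $H^\varphi\cong\varphi(H)$ and $H^\varphi-a\cong\varphi(H-a)$ for all $a\in V(H)$.
\item If $H$ is clean, then $(H-a)^\varphi=H^\varphi-a$ for all $a\in V(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements covered by~$H$ in the poset are the classes of its cards, and $\varphi$ maps them bijectively to the classes of the cards of $\varphi(H)$. There are $|H|$ such classes, so $\varphi(H)$ is self-labelling. Give the name~$a$ to the unique vertex of $\varphi(H)$ whose deletion leaves a copy of $\varphi(H-a)$. This defines $H^\varphi$, which is unique by Observation~\ref{obs:unique}.

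Now let $H$ be clean, and let $a,b$ be distinct vertices. The structure $H^\varphi-\{a,b\}$ embeds in both $\varphi(H-a)$ and $\varphi(H-b)$. Its preimage under~$\varphi$ is therefore isomorphic both to some $H-S$ and to some $H-S'$, where $S$ and~$S'$ are pairs with $a\in S$ and $b\in S'$. Since $H$ is clean, $S=S'=\{a,b\}$. Hence $H^\varphi-\{a,b\}\cong\varphi(H-\{a,b\})$ for every $b\ne a$, and so $H^\varphi-a$ has the properties which define $(H-a)^\varphi$.
\end{proof}

By uniqueness, the operation $H\mapsto H^\varphi$ commutes with renaming vertices.

A $T$-structure on~$V$ is specified by freely choosing a value for one fixed ordering of each non-empty subset of~$V$. For $M\subseteq V$, call a random $T$-structure~$R$ on~$V$ \emph{$M$-random} if the values on the subsets meeting~$M$ are uniform, mutually independent, and independent of $R-M$. If moreover $R-M$ is a fixed structure~$A$, we call~$R$ the \emph{random extension} of~$A$ by~$M$. Observe that if $R$ is $M$-random and $M'\subseteq M\cap X$, then $R|_X$ is $M'$-random.

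The next lemma uses a union bound organised by the number of moved vertices, as in the work of Erd\H{o}s and R\'enyi~\cite{ER} on asymmetric graphs.

\begin{lemma}\label{lem:clean}
Let $R$ be an $M$-random $T$-structure with $n$ vertices, where $|M|=r\ge5$, and put
\[
g=\binom{n-4}{k-1}-\binom{n-r}{k-1}.
\]
Then $R$ fails to be clean with probability at most $2n^4\,2^{-g/(3k)}$. Moreover, $g\ge r-4$ if $r\ge k+4$, and $g\ge n-5$ if $k\ge3$ and $n\ge k+4$.
\end{lemma}

\begin{proof}
The number~$g$ counts the $(k-1)$-subsets of an $(n-4)$-set which meet a given subset of size $r-4$. Hence $g\ge\binom{r-4}{k-1}$ and $g\ge\binom{n-5}{k-2}$, which gives the two lower bounds.

Let $V=V(R)$. If $R$ is not clean, then there are a pair~$S$ and an embedding $f\colon R-S\to R$ which moves $q\ge1$ vertices. For given~$q$, there are at most $n^2n^{2q}\le n^{4q}$ ways to choose a pair~$S$ and an injection $f\colon V\setminus S\to V$ moving exactly $q$ vertices. Fix such a choice.

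Let $\mathcal Y$ be the family of $k$-sets $Y\subseteq V\setminus S$ which meet~$M$ and satisfy $f(Y)\ne Y$. Suppose $f(x)\ne x$. Outside $S\cup\{x,f(x)\}$ there are at least $n-4$ vertices, including at least $r-4$ from~$M$. Adding~$x$ to any $k-1$ of these vertices, at least one of them in~$M$, gives a set~$Y$ with $f(x)\in f(Y)\setminus Y$. So $x$ lies in at least~$g$ members of~$\mathcal Y$, and therefore $|\mathcal Y|\ge qg/k$.

Consider the pairs of sets $\{Y,f(Y)\}$ indexed by $Y\in\mathcal Y$. Since $f$ is injective, each of them shares a member with at most two others. We can therefore choose at least $qg/(3k)$ of these pairs so that no two share a member. For each chosen~$Y$, fix an ordering~$y$ of~$Y$. As $Y$ meets~$M$, the event $R(y)=R(f(y))$ has probability $1/|T_k|\le1/2$ conditional on $R-M$, and these events are conditionally independent. Thus $f$ is an embedding with probability at most $2^{-qg/(3k)}$.

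Put $\theta=n^4\,2^{-g/(3k)}$. If $\theta\le1/2$, then $R$ fails to be clean with probability at most $\sum_{q\ge1}\theta^q\le2\theta$. Otherwise the bound is trivial.
\end{proof}

In particular, every $T$-structure is contained in a clean one.

\begin{lemma}\label{lem:restrict}
Let $R$ be an $M$-random $T$-structure on~$V$, where $|V|\le N$. Suppose $X\subseteq V$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $|M\cap X|\ge m$.
\item[(b)] $k\ge3$, $|M\cap X|\ge5$ and $|X|\ge N/3$.
\end{enumerate}
Then, with probability at least $1-\eta$, both $R$ and $R|_X$ are clean and $R^\varphi|_X=(R|_X)^\varphi$.
\end{lemma}

\begin{proof}
Delete the vertices of $V\setminus X$ one at a time in a fixed order. This gives a sequence of at most~$N$ structures from~$R$ to $R|_X$, each of which is $(M\cap X)$-random. In both cases Lemma~\ref{lem:clean} applies to each of them with $g\ge m-4$. Since $m/(3k)\ge(K+8)\log_2N$, each fails to be clean with probability at most
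\[
2N^4\,2^{-(m-4)/(3k)}\le4N^{-K-4}\le\eta/N.
\]
If all of them are clean, the required equality follows by applying Lemma~\ref{lem:lift} repeatedly.
\end{proof}

From now on, an event involving $R^\varphi$ for a random structure~$R$ is understood to include the statement that $R$ is clean.

\subsection{Constructing the local map}\label{sub:local}

\begin{lemma}\label{lem:local}
There is a local map $\Phi\colon T\to T'$ with the following property. If $|A|\le K$ and $R$ is the random extension of~$A$ by a set of size~$m$, then $R^\varphi|_{V(A)}=\Phi(A)$ with probability at least $1-2\eta$.
\end{lemma}

\begin{proof}
Let $|A|\le K$. For each $T'$-structure~$B$ on $V(A)$, let $p_B$ be the probability that $R^\varphi|_{V(A)}=B$. This does not depend on the names of the added vertices.

Let $Q$ be the random extension of~$A$ by the union of two disjoint $m$-sets $M_1$ and~$M_2$, and put $R_i=Q|_{V(A)\cup M_i}$. Then $R_1$ and~$R_2$ are independent random extensions of~$A$. By Lemma~\ref{lem:restrict}, with probability at least $1-2\eta$ we have
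\[
R_1^\varphi|_{V(A)}=Q^\varphi|_{V(A)}=R_2^\varphi|_{V(A)}.
\]
Hence $\max_Bp_B\ge\sum_Bp_B^2\ge1-2\eta>1/2$. Define $\Phi(A)$ to be the unique~$B$ which attains this maximum. This definition commutes with renaming vertices.

Next let $X\subseteq V(A)$ be non-empty, and let $R$ be the random extension of~$A$ by an $m$-set~$M$. Then $R'=R|_{X\cup M}$ is the random extension of $A|_X$ by~$M$. With probability at least $1-5\eta>0$, we have
\[
R^\varphi|_{V(A)}=\Phi(A),\qquad (R')^\varphi|_X=\Phi(A|_X),\qquad R^\varphi|_{X\cup M}=(R')^\varphi.
\]
Therefore $\Phi(A)|_X=\Phi(A|_X)$.

Finally, for a structure~$A$ of any size and a tuple~$x$ whose set of entries~$X$ has size at most~$K$, put $\Phi(A)(x)=\Phi(A|_X)(x)$. Longer tuples have only one possible value, as $K\ge k'$. This extends~$\Phi$ to a local map.
\end{proof}

Call a $T$-structure~$A$ with $|A|\le N$ \emph{good} if $\varphi(A)\cong\Phi(A)$, and \emph{bad} otherwise.

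\begin{lemma}\label{lem:typical}
Let $R$ be an $M$-random $T$-structure on~$V$, where $|V|\le N$. Suppose that either $|M|\ge m$, or else $k\ge3$, $|M|\ge5$ and $|V|\ge N/2$. Then $R$ is bad with probability less than $1/N$.
\end{lemma}

\begin{proof}
Fix a non-empty set $Y\subseteq V$ with $|Y|\le K$. Choose $X$ with $Y\subseteq X\subseteq V$ and $|X|\le N/2$ which satisfies one of the conditions of Lemma~\ref{lem:restrict}. In the first case we take the union of~$Y$ and $m$ vertices of~$M$. In the second case we take any $\lfloor N/2\rfloor$ vertices which include~$Y$ and five vertices of~$M$.

Given~$R$, let $Q$ be the random extension of $R|_X$ by a new $m$-set~$M'$. Then $|Q|\le N$, and $Q$ is $((M\cap X)\cup M')$-random. Three applications of Lemma~\ref{lem:restrict} show that, with probability at least $1-3\eta$,
\[
R^\varphi|_X=(R|_X)^\varphi=Q^\varphi|_X
\qquad\text{and}\qquad
Q^\varphi|_{Y\cup M'}=(Q|_{Y\cup M'})^\varphi.
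\]
Conditional on~$R$, the structure $Q|_{Y\cup M'}$ is the random extension of $R|_Y$ by~$M'$. By Lemma~\ref{lem:local}, we therefore have $(Q|_{Y\cup M'})^\varphi|_Y=\Phi(R|_Y)$ with probability at least $1-2\eta$. Together these give $R^\varphi|_Y=\Phi(R)|_Y$ with probability at least $1-5\eta$.

There are at most $N^K$ choices of~$Y$. Hence $R^\varphi=\Phi(R)$ with probability at least $1-5N^{-2}$, and in that event $R$ is good.
\end{proof}

\subsection{From random structures to all large structures}\label{sub:all}

\begin{lemma}\label{lem:separate}
For every $\varepsilon>0$ there is an $n_0=n_0(T,\varepsilon)$ with the following property. If $A$ and~$B$ are non-isomorphic $T$-structures with $|A|=|B|=n\ge n_0$, and $R$ is the random extension of~$A$ by one vertex~$v$, then $B\le R$ with probability at most~$\varepsilon$.
\end{lemma}

\begin{proof}
Since $A\not\cong B$, an embedding of~$B$ in~$R$ is an isomorphism $f\colon B\to R-a$ for some $a\in V(A)$. We give bounds on the probability that such an~$f$ exists which tend to~$0$ uniformly in $A$ and~$B$.

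\textbf{Case 1:} Suppose $k\ge3$. There are $n\cdot n!$ choices of~$a$ and a bijection~$f$. Each choice prescribes the values of~$R$ on the $k$-sets which contain~$v$ but not~$a$. The probability is therefore at most $n\cdot n!\cdot2^{-\binom{n-1}{k-1}}$, which tends to~$0$.

\textbf{Case 2:} Suppose $k=2$. Fix $\tau\in T_2$ and put $p=1/|T_2|\le1/2$. For a vertex~$x$ of a structure~$H$, let $\Gamma_H(x)=\{y\ne x:H(x,y)=\tau\}$ and $d_H(x)=|\Gamma_H(x)|$. The set $U=\Gamma_R(v)$ contains each vertex of~$A$ independently with probability~$p$. If $f$ exists and $f(b)=v$, then $f$ restricts to an isomorphism $B-b\to A-a$ which maps $\Gamma_B(b)$ onto $U\setminus\{a\}$. Let $t$ be the number of distinct values of~$d_B$.

Suppose first that $t\le n^{1/3}$. Since $|U|$ must be $d_B(b)$ or $d_B(b)+1$ for some~$b$, it must take one of at most $2t$ given values. A binomial variable with parameters $n$ and~$p$ takes each value with probability $O(n^{-1/2})$. So $f$ exists with probability $O(n^{-1/6})$.

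Suppose now that $t>n^{1/3}$, and fix $a$ and~$b$ with $A-a\cong B-b$. Deleting~$b$ lowers $d_B(y)$ by $0$ or~$1$ for each $y\ne b$. Hence $d_{B-b}$ takes at least $(t-1)/2$ values, and so at least $(t-1)/2$ of the disjoint sets
\[
W_i=\{y\in V(A-a):d_{A-a}(y)=i\}
\]
are non-empty. If there is an isomorphism $B\to R-a$ sending $b$ to~$v$, then for every~$i$,
\[
|U\cap W_i|=|\{y\in\Gamma_B(b):d_{B-b}(y)=i\}|.
\]
The right-hand sides are fixed, so these events are independent. When $W_i$ is non-empty, the event has probability at most $1-p$, as we see by conditioning on the membership in~$U$ of all but one vertex of~$W_i$. Summing over $a$ and~$b$, we find that $f$ exists with probability at most $n^2(1-p)^{(n^{1/3}-1)/2}$, which tends to~$0$.
\end{proof}

Fix $\varepsilon\in(0,1)$ with $(1-\varepsilon)^c\ge3/4$, and fix~$n_0$ so that Lemma~\ref{lem:separate} holds for both $T$ and~$T'$. These constants do not depend on~$N$.

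\begin{lemma}\label{lem:large}
Every $T$-structure~$A$ with $n_0\le|A|\le N-m$ is good. If $k\ge3$, the same holds whenever $n_0\le|A|\le N-5$.
\end{lemma}

\begin{proof}
First let $A$ be any bad structure with $n_0\le|A|<N$. Choose $B$ with $\varphi(B)\cong\Phi(A)$. Then $|B|=|A|$ and $B\not\cong A$. If a one-vertex extension~$A^+$ of~$A$ is good, then
\[
\varphi(B)\cong\Phi(A)\le\Phi(A^+)\cong\varphi(A^+),
\]
and so $B\le A^+$. By Lemma~\ref{lem:separate}, the random extension of~$A$ by one vertex is therefore bad with probability at least $1-\varepsilon$.

Now suppose that some~$A$ in the stated range is bad. Put $r=m$ if $|A|\le N-m$, and $r=5$ otherwise. In the latter case $k\ge3$ and $|A|\ge N/2$. Adding $r$ random vertices one at a time produces the random extension~$R$ of~$A$ by an $r$-set, and $|R|\le N$. By the previous paragraph, $R$ is bad with probability at least
\[
(1-\varepsilon)^r\ge(1-\varepsilon)^m\ge(3/4)^{\lceil\log_2N\rceil}>1/N.
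\]
This contradicts Lemma~\ref{lem:typical}.
\end{proof}

\subsection{Completing the proofs}\label{sub:end}

To deal with small structures, we show that every structure is determined by its one-vertex extensions. The runs used in the proof are a form of Fra\"iss\'e's notion of chainability~\cite{Fraisse}.

\begin{lemma}\label{lem:covers}
Let $A$ and~$B$ be non-isomorphic $T$-structures with $|A|=|B|$. Then one of them has a one-vertex extension in which the other does not embed.
\end{lemma}

\begin{proof}
Call a sequence $y_1,\ldots,y_r$ of distinct vertices of a structure a \emph{run} if the value of a tuple never changes when those of its entries which belong to the sequence are replaced by members of the sequence in the same relative order. A single vertex is always a run. By symmetry, we may assume that $A$ has a run $y_1,\ldots,y_r$ and that $B$ has no longer run.

Form $A^+$ by adding a vertex $y_{r+1}$, as follows. If a tuple contains at most~$r$ of $y_1,\ldots,y_{r+1}$, replace these entries by members of $y_1,\ldots,y_r$ in the same relative order, and use the value of the resulting tuple in~$A$. By the definition of a run, this does not depend on the replacement. It extends~$A$ and respects the actions of the symmetric groups. For each set containing all of $y_1,\ldots,y_{r+1}$, choose the value on one ordering arbitrarily.

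Then $y_1,\ldots,y_{r+1}$ is a run of~$A^+$. Deleting any~$y_i$ leaves a copy of~$A$, while deleting any other vertex leaves a structure with a run of length $r+1$. So no card of~$A^+$ is isomorphic to~$B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We first show that $\Phi$ is a local isomorphism. Applying the preceding subsections to~$\varphi^{-1}$ gives a local map $\Psi\colon T'\to T$. Put $\Theta=\Psi\circ\Phi$. By Lemma~\ref{lem:large} for $\varphi$ and for~$\varphi^{-1}$, we have $\Theta(H)\cong H$ whenever $n_0\le|H|\le N-m$.

Let $|A|\le K$. By Lemma~\ref{lem:clean}, $A$ is contained in a clean structure~$H$ with $\lfloor N/2\rfloor$ vertices. Then $\Theta(H)\cong H$, and $\Theta(H)-a=\Theta(H-a)\cong H-a$ for every vertex~$a$. Observation~\ref{obs:unique} gives $\Theta(H)=H$, and hence $\Theta(A)=A$. Since $K\ge k$, it follows that $\Theta$ is the identity. By symmetry, so is $\Phi\circ\Psi$.

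Let $\psi$ be the automorphism of $\PP_N(T)$ obtained by following~$\varphi$ with the map induced by~$\Phi^{-1}$. It fixes the class of every good structure, and in particular every class with $n_0$ vertices. Suppose it fixes every class with $n+1$ vertices, where $n<n_0$, and sends an $n$-vertex structure~$A$ to~$B$. Then $A$ and~$B$ embed in the same $(n+1)$-vertex structures, so $A\cong B$ by Lemma~\ref{lem:covers}. By downward induction, all structures with fewer than $n_0$ vertices are good. Together with Lemma~\ref{lem:large}, this proves the theorem with $C=2c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
An isomorphism $\PP(T)\to\PP(T')$ preserves the number of vertices, so it restricts to an isomorphism $\PP_N(T)\to\PP_N(T')$ for every~$N$. For each large~$N$, Theorem~\ref{thm:finite} gives a local isomorphism which agrees with it on all structures with at most $N-C\log_2N$ vertices. There are only finitely many local isomorphisms, so one of them occurs for infinitely many~$N$. This one induces the given isomorphism.

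Suppose two local isomorphisms $\Phi_1$ and~$\Phi_2$ induce the same map. Then $\Phi_2^{-1}\circ\Phi_1$ fixes every isomorphism class. By Observation~\ref{obs:unique} it fixes every clean structure, and hence every structure contained in a clean one. By Lemma~\ref{lem:clean} it is therefore the identity.
\end{proof}

\section{Proof of Theorems~\ref{thm:digraphs} and~\ref{thm:group}}

It remains to list the local automorphisms.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Since $T=T^{\le k}$, Theorem~\ref{thm:general} gives $\Aut(\PP(T))\cong G_k$. There is only one $T^{\le0}$-structure on each vertex set, so $G_0$ is trivial.

Let $j\ge1$ and $\Phi\in G_j$. The values of $\Phi(A)$ on tuples of length less than~$j$ depend only on the values of~$A$ on such tuples. This gives a homomorphism $G_j\to G_{j-1}$. It has a section, which extends an element of $G_{j-1}$ by leaving the values of all $j$-tuples unchanged.

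A $T^{\le j}$-structure on $\{1,\ldots,j\}$ is a pair $(D,t)$, where $D$ is a $T^{\le j-1}$-structure and $t\in T_j$ is the value of $(1,\ldots,j)$. An element of the kernel is determined by its action on these pairs, which has the form $(D,t)\mapsto(D,\sigma_D(t))$ for permutations~$\sigma_D$ of~$T_j$. A family $(\sigma_D)$ arises in this way precisely when it commutes with renaming vertices, that is, when
\[
\sigma_{\pi D}(\pi t)=\pi\sigma_D(t)\qquad\text{for all $D$, all $t\in T_j$ and all $\pi\in S_j$.}
\]
Such a family is specified by freely choosing $\sigma_D\in Z(D)$ for one~$D$ in each isomorphism class. So the kernel is $\prod_DZ(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digraphs}]
Apply Theorem~\ref{thm:group} with $T_1=\{0,1\}$ and $T_2=\{0,1\}^2$. Then $G_1\cong\Z_2$, and its generator extends to the automorphism which exchanges loops with non-loops and keeps all other edges.

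For $j=2$ there are three classes~$D$, according to whether the two vertices carry zero, one or two loops. With zero or two loops we have $\Aut(D)=S_2$. A permutation of~$T_2$ commutes with~$S_2$ exactly when it preserves both $\{(0,0),(1,1)\}$ and $\{(0,1),(1,0)\}$, so $Z(D)\cong\Z_2^2$. With one loop, $\Aut(D)$ is trivial and $Z(D)\cong S_4$. Hence
\[
\Aut(\D)\cong(\Z_2^2\times\Z_2^2\times S_4)\rtimes\Z_2.
\]
The automorphisms just listed generate exactly the group of order~$768$ described in~\cite{Kunos} and~\cite[Section~2]{NK}.
\end{proof}

\end{document}
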